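# Monopole Condensation Implies Confinement in Massive Antisymmetric Tensor Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the condensation of topological defects implies confinement in compact massive and topologically massive lattice gauge theories, whenever the defects are particles and the space-time dimension is at least four. The only hypothesis is that the covariant monopole disorder parameter does not vanish. No coupling is assumed to be small. Closed electric branes then obey a volume law at every value of the tensor coupling. At all stronger gauge couplings, open branes have a tension that survives when the higher-rank tensor is decoupled. In four dimensions this proves the dual superconductor mechanism for compact Villain QED: a monopole condensate at coupling $\beta_*$ implies the dual Meissner effect and Wilson's area law for all $\beta<\beta_*$.

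## 1. Introduction

Compact antisymmetric tensor fields carry topological defects, and a condensate of these defects can change the forces between the branes to which the tensors couple [1,2]. Diamantini [3] extended to compact fields the duality between massive gauge theories (MGTs) of Stückelberg type and topologically massive gauge theories (TMGTs) with a BF term. She argued that the condensation of one type of defect confines electric strings in four dimensions. This is a version of the dual superconductor mechanism of 't Hooft and Mandelstam [4]. In [1–3] the condensate is put in by treating the defects as dense, and confinement is read off from the resulting effective action.

Condensation also has an exact meaning. Fröhlich and Marchetti [5] constructed a monopole disorder parameter for compact QED$_4$ and showed that it is non-zero at strong coupling and zero at weak coupling. The Wilson action was treated in [6]. The Euclidean-covariant version of this parameter is the Kennedy–King observable [7] of the dual Higgs model.

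These results do not derive confinement from condensation, since at strong coupling the area law follows independently from a convergent expansion [8]. Chatterjee's criterion [9] gives an area law without an expansion, but it assumes exponential decay of correlations under arbitrary boundary conditions. Confinement at all couplings is known in three dimensions [10], where the monopoles are instantons, and the analogous mechanism for the Kalb–Ramond field is described in [11]. To our knowledge, the implication from condensation to confinement has not been proved in four dimensions. We prove it here.

Let $D=p+3\ge4$. On a box $\Lambda\subset\mathbb Z^D$ with free boundary conditions, take angle-valued forms $A$ and $B$ of ranks $p$ and $p+1$, with the Villain action

$$
I=\frac1{2g^2}\|dB+2\pi\bar t\|^2+\frac\beta2\|dA-NB+2\pi t\|^2 .\tag{1.1}
$$

The integer forms $t,\bar t$ are summed over, and $N\ge1$ is an integer. Up to normalization, this is the MGT of [3] with its third defect $\tilde t$ absent, as in the confining phase discussed there. The defects $t$ are monopoles with one-dimensional world-lines. By $g=0$ we mean the theory of $A$ alone, which for $D=4$ is compact QED.

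For rectangles $\Sigma$ and $V$ of dimensions $p+1$ and $p+2$, the order parameters for open and closed branes are

$$
W_o(\Sigma)=\big\langle e^{iq\langle dA-NB,\Sigma\rangle}\big\rangle,\qquad 
W_c(V)=\big\langle e^{iq\langle dB,V\rangle}\big\rangle .
$$

Let $m(\beta)$ be the disorder parameter of the monopoles $t$ at $g=0$, defined in (2.4).

**Theorem.** *Suppose $m(\beta_*)>0$.*

*(a) For each $\beta<\beta_*$ there are $\sigma>0$ and $R_0$ such that $W_o(\Sigma)\le e^{-\sigma|\Sigma|}$ for all $g\ge0$, all $N$, all integers $q\ne0$, and all $\Sigma$ with sides at least $R_0$.*

*(b) For each $\beta\le\beta_*$, $g>0$ and $N\ge2$ there are $\sigma'>0$ and $R_0$ such that $W_c(V)\le e^{-\sigma'|V|}$ for all integers $q\notin N\mathbb Z$ and all $V$ with sides at least $R_0$.*

*(c) For $D=4$, $g=0$ and $\beta<\beta_*$, the smeared two-point function of the field strength reduces at large scales to its contact term, in the sense of Lemma 2.*

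*The bounds are uniform in $\Lambda$ and hold equally for the dual TMGT.*

We use Ginibre's duplicated variables, with one copy twisted as in [12], and inequalities of Regev and Stephens-Davidowitz [13]. The idea of converting long-range order into a free-energy cost by varying the coupling comes from the Ising model [14]. In (a), however, the electric flux can spread in two transverse directions and the order parameter is non-local. We handle this by proving the Meissner effect first. It allows us to transport the condensate along thick strings and then to define a quantized coarse-grained flux.

## 2. Lattice Duality with Topological Defects

Apply Poisson summation to $t$ and integrate over $A$. This produces a closed integer 2-form $n=d\tilde A$ on the dual lattice, with action

$$
\tilde I=\frac1{2g^2}\|dB+2\pi\bar t\|^2+\frac1{2\beta}\|d\tilde A\|^2+iN\!\int\! B\wedge d\tilde A .
$$

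This is the TMGT. The integrality of $\tilde A$ is equivalent to a minimal coupling to the monopole current.

Treat $\bar t$ and $B$ in the same way. From now on all forms live on the dual lattice, which we identify with $\mathbb Z^D$. They are supported on the cells dual to those of $\Lambda$, and $\Sigma,V$ also denote the forms dual to the rectangles. Both theories become a Gaussian measure on

$$
\mathcal L=\{\xi=(H,n)\text{ integer}: dH=Nn\},\qquad 
\langle\xi,\mathcal K\xi\rangle=g^2\|H\|^2+\beta^{-1}\|n\|^2,
$$

where $H$ is a 1-form. Set

$$
Z(X,U)=\sum_{\xi\in\mathcal L+X}e^{-\frac12\langle\xi,\mathcal K\xi\rangle+U(\xi)},\qquad Z(X)=Z(X,0).
$$

Then $W=Z(X)/Z(0)$, with $X=(0,q\Sigma)$ for $W_o$ and $X=(qV,0)$ for $W_c$. As $g\to0$, the sum over $H$ becomes independent of $n$, up to a factor tending to one. Thus at $g=0$ we have $\xi=n$ and $\mathcal L=\{dn=0\}$.

Let $U=\sum_jh_j\cos2\pi\langle S_j,\xi\rangle$, and let $U'$ be the same sum with coefficients $|h'_j|\le h_j$. We call the probability measures $P$ of $Z(0,U)$ and $P'$ of $Z(X,U')$ a *pair*, and write

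$$
G(S)=E\,e^{2\pi i\langle S,\xi\rangle},\qquad G'(S)=E'e^{2\pi i\langle S,\xi\rangle},\qquad M=E'\xi\xi^T-E\,\xi\xi^T .
$$

The following facts are proved in the Appendix.

- **(I1)** $Z(X,\langle\psi,\cdot\rangle)\le Z(0)\,e^{\langle\psi,\mathcal K^{-1}\psi\rangle/2}$.
- **(I2)** $G\ge0$ and $G(S+S')+G(S-S')\ge2G(S)G(S')$. When $h_j$ or $\mathcal K$ increases, $G$ increases and $E\langle S,\xi\rangle^2$ decreases.
- **(I3)** $G(S+S')\ge G(S)^2G(S')^2$ and $G(S)\ge\exp(-2\pi^2E\langle S,\xi\rangle^2)$.
- **(I4)** $M\ge0$. Hence $\log Z(0,U)-\log Z(X,U')$ increases with $\mathcal K$. Its derivative in $1/\beta$ is $\frac12\sum_fM_{ff}$, summed over plaquettes. Its derivative in $g^2$ is the same sum over links.
- **(I5)** The derivative in a direction $\sigma$ satisfies $|\partial_\sigma(G'/G)(S)|\le2\pi\langle\sigma,M\sigma\rangle^{1/2}/G(S)^2$.

Shrinking $\Lambda$ is a limit of increasing $\mathcal K$. Therefore $W$ increases with $\Lambda$ and $\beta$ and decreases with $g$, so it suffices to prove (a) at $g=0$ and for large $\Lambda$. Likewise $G$ decreases with $\Lambda$, and the unperturbed measures converge to a translation-invariant limit. At $g=0$ we call it $P_\beta$. By (I1), $E\langle S,n\rangle^2\le\beta\|S\|^2$, so $\langle S,n\rangle$ is defined for all $S\in\ell^2$.

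Let $\Gamma$ be the lattice Green function. Let $\Gamma_r(x)=\chi(x/r)\Gamma(x)$, where $\chi$ is smooth, equals one on $[-\frac12,\frac12]^D$ and vanishes outside $[-1,1]^D$. Put $\Gamma_\infty=\Gamma$ and $w_r=\Delta(\Gamma-\Gamma_r)$. For a path $\gamma$ define

$$
S_r(\gamma)=d(\Gamma_r*\gamma),\qquad \omega_r(\gamma)=\langle S_r(\gamma),n\rangle .\tag{2.1}
$$

Wherever $n$ is closed within distance $r+2$,

$$
d\omega_r=n-w_r*n,\qquad d\omega_\infty=n .\tag{2.2}
$$

Thus $\mathcal V(x,y)=e^{2\pi i\omega_\infty(\gamma)}$ depends only on the endpoints $x,y$ of $\gamma$. It creates a monopole pair dressed by the Coulomb flow $a=d(\Gamma*\delta\gamma)$. Indeed,

$$
\delta S_\infty(\gamma)=\gamma-a,\qquad \|a\|^2\le2\Gamma(0),\qquad \mathcal V=e^{-2\pi i\langle\tilde A,a\rangle}.\tag{2.3}
$$

This is the Landau-gauge two-point function of the dual Higgs field [7]. We define

$$
m(\beta)^2=\liminf_{|y|\to\infty}E_\beta\,\mathcal V(0,y).\tag{2.4}
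$$

By (I2), $m$ is non-increasing in $\beta$.

The hypothesis $m>0$ holds for small $\beta$, by a simple form of the argument in [5,6]. Call two plaquettes adjacent if they are faces of a common 3-cell. Each connected component $\nu$ of $n$ is closed. It equals $dA_\nu$ for an integer form $A_\nu$ whose range and entries are bounded polynomially in $\|\nu\|$. A given $\nu$ occurs with probability at most $e^{-\|\nu\|^2/2\beta}$, and the signs of the components are independent. Using $1-\prod c_i\le\sum(1-c_i)$ for $|c_i|\le1$,

$$
1-E\,\mathcal V\le2\pi^2\sum_\nu e^{-\|\nu\|^2/2\beta}\langle A_\nu,a\rangle^2\le\epsilon(\beta)\|a\|^2,
$$

where $\epsilon(\beta)\to0$ as $\beta\to0$.

## 3. Condensation of Topological Defects and the Meissner Effect

In this section $g=0$, the volume is infinite, and $T_y$ denotes translation by $y$.

**Lemma 1.** *Let $m=m(\beta)>0$. Then $E\,\mathcal V(x,y)\ge m^8$ for all $x,y$. Suppose also that $|x_j-y_j|\to\infty$, that $Y_j$ is bounded in $L^2$, and that $Y_j\circ T_z-Y_j\to0$ in $L^1$ for every $z$. Then*

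$$
E[\mathcal V(x_j,y_j)Y_j]-m^2EY_j\to0 .
$$

*Proof.* For the first claim, apply (I3) to $\mathcal V(x,y)=\mathcal V(x,z)\mathcal V(z,y)$ and let $z\to\infty$.

Next, $P_\beta$ is mixing. Let $S,S'$ be finitely supported. Restricting $n$ to two distant boxes increases $G$ and makes the boxes independent. Hence $\limsup_{y\to\infty} G(S\pm T_yS')\le G(S)G(S')$. By (I2), both quantities converge to this bound, and such exponentials span a dense subspace of $L^2$.

The maps $u\mapsto\mathcal V(0,y)\,u\circ T_y$ form a unitary representation of $\mathbb Z^D$. Let $u$ be the projection of the constant $1$ onto its invariant vectors. By the mean ergodic theorem, $Eu=\|u\|^2$ is the Cesàro limit of $E\,\mathcal V(0,y)$, which is positive. The modulus $|u|$ is translation invariant, hence constant. Therefore

$$
\mathcal V(x,y)=\Theta_x\bar\Theta_y,\qquad \Theta_x=u\circ T_x/|u| .
$$

Mixing now gives $E\,\mathcal V(0,y)\to|E\Theta_0|^2=m^2$.

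By the assumption on $Y_j$, we may replace $\mathcal V(x_j,y_j)$ by its average over translations $z\in[0,R]^D$, at a cost $o(1)$. The mean of this average tends to $m^2$. By mixing, its second absolute moment tends to $\operatorname{avg}_{z,z'}(E\,\mathcal V(z,z'))^2$, which tends to $m^4$ as $R\to\infty$. The Cauchy–Schwarz inequality completes the proof. ∎

For a link $b$, put $\sigma_b=S_r(b)$ and $\kappa_b=\langle\sigma_b,M\sigma_b\rangle^{1/2}$. We have $\|\sigma_b\|\le C$ and $\|\sigma_b\|_1\le Cr$. Since $M\ge0$, we have $\kappa_b\le\sum_f|\sigma_b(f)|M_{ff}^{1/2}$, and Young's inequality gives

$$
\sum_b\kappa_b^2\le Cr^2\sum_fM_{ff}.\tag{3.1}
$$

If $b$ is restricted to a region, only plaquettes within distance $r+2$ of it are needed on the right.

Suppose $G(S_r(\gamma')+\tau\sigma_b)\ge c$ for all $\tau\in[0,1]$ and all initial segments $\gamma'$ of $\gamma$, where $b$ is the next link. Integrating (I5) link by link gives

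$$
\left|\frac{G'(S_r(\gamma))}{G(S_r(\gamma))}-1\right|\le\frac{2\pi}{c^2}\sum_{b\in\gamma}\kappa_b .\tag{3.2}
$$

Let $\mathcal S_\ell(K)$ be the set of 2-forms supported in a box of radius $K\ell$, with $|\varphi|\le K\ell^{2-D}$ and $|\nabla\varphi|\le K\ell^{1-D}$.

**Lemma 2 (dual Meissner effect).** *If $m(\beta_*)>0$ and $\beta<\beta_*$, then for every $K$,*

$$
\sup_{\varphi\in\mathcal S_\ell(K)}E_\beta\langle\varphi,n\rangle^2\to0\qquad(\ell\to\infty).
$$

By Poisson summation, the variance of the field strength $dA+2\pi t$ smeared with the dual of $\varphi$ is $\|\varphi\|^2/\beta-E\langle\varphi,n\rangle^2/\beta^2$. In $D=4$ the norm $\|\varphi\|$ is scale invariant, so the lemma is part (c) of the theorem.

*Proof.* For $D\ge5$ we have $\|\varphi\|\to0$ and there is nothing to prove. Let $D=4$, fix $\beta_1<\beta_*$, and take any sequence $\varphi=\varphi_\ell\in\mathcal S_\ell(K)$. Then $\|\varphi\|\le C$, $\|\delta\varphi\|\le C/\ell$ and $\|\delta\varphi\|_1\le C\ell$.

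For $\beta\in[\beta_1,\beta_*]$, use the pair with $U=U'=0$ and $X=-\varphi$. Under $P'$ we have $\xi=n-\varphi$, and $n$ has density proportional to $e^{\langle\varphi,n\rangle/\beta}$ with respect to $P$. By (I1) this density is bounded in $L^2$. By (I1) and Jensen's inequality, $0\le\log Z(0)-\log Z(X)\le\|\varphi\|^2/2\beta$ in every box. Hence (I4) and Fatou's lemma give, in infinite volume,

$$
\int_{\beta_1}^{\beta_*}\mathcal E(\beta)\,d\beta\le C,\qquad \mathcal E=\sum_fM_{ff}.\tag{3.3}
$$

Fix a small $\eta$ and put $r=\eta\ell$ and $k=\lceil\eta^3\ell\rceil$. The constants $C$ below do not depend on $\eta$ or $\beta$. Let $\gamma_b$ be the straight path of $k$ links starting with $b$, and let $\rho=S_\infty-S_r$. Then

$$
\|\rho(\gamma_b)\|\le Ck/r,\qquad\|\rho(\gamma_b)-k\rho(b)\|\le Ck^2/r^2 .
$$

Lemma 1 and (I3) give the lower bound required for (3.2) along $\gamma_b$. Also $|\langle S_r(\gamma_b),\varphi\rangle|\le Ckr/\ell^2$. Write $J=\langle\rho(\gamma_b),n\rangle$, and let $\mathcal V$ refer to the endpoints of $\gamma_b$. Then (3.2) becomes

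$$
\left|\frac{E'[\mathcal Ve^{-2\pi iJ}]}{E[\mathcal Ve^{-2\pi iJ}]}-1\right|\le C\sum_{b'\in\gamma_b}\kappa_{b'}+\frac{Ckr}{\ell^2}.
$$

A fixed translation changes $\varphi$ and $\rho(\gamma_b)$ by $o(1)$ in $\ell^2$. Lemma 1 therefore replaces $\mathcal V$ by $m^2$ in both numerator and denominator. The error is $o(1)$ as $\ell\to\infty$ at fixed $\eta,\beta$, uniformly in $b$. The ratio is thus $1-2\pi iE'J+O(k^2/r^2)+o(1)$. Dividing by $k$,

$$
|E'\langle\rho(b),n\rangle|\le\frac Ck\sum_{b'\in\gamma_b}\kappa_{b'}+\frac{C\eta+o(1)}{\ell}.\tag{3.4}
$$

By (2.2), $\langle\varphi,n\rangle=\sum_b\delta\varphi(b)\langle\sigma_b+\rho(b),n\rangle$. The form $\sum_b\delta\varphi(b)\sigma_b$ has norm at most $Cr\|\delta\varphi\|\le C\eta$. For the remaining terms we use (3.4), Cauchy–Schwarz and (3.1), and obtain

$$
|E'\langle\varphi,n\rangle|\le C\eta\,(1+\sqrt{\mathcal E})+o(1).
$$

On the other hand, $Y=\langle\varphi,n\rangle$ is symmetric under $P$, so

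$$
E'Y=\frac{E[Y\sinh(Y/\beta)]}{E\,e^{Y/\beta}}\ge c\,EY^2 .
$$

The function $E_\beta Y^2$ is bounded and increases with $\beta$. Integrate over $\beta$, using (3.3) and dominated convergence. This gives $\limsup_\ell E_{\beta_1}Y^2\le C\eta$, and $\eta$ is arbitrary. ∎

The Meissner effect lets the condensate survive along strings much longer than their thickness.

**Lemma 3.** *Let $m(\beta_*)>0$ and $\beta<\beta_*$. There is $c>0$, independent of $K$, such that for every $K$ and all sufficiently large $r$,*

$$
G(S_r(\gamma)+\tau\sigma_b)\ge c
$$

*for all paths of length at most $Kr$, all links $b$ and all $|\tau|\le1$.*

*Proof.* Write

$$
S_r=S_\infty-(S_\infty-S_{Rr})-(S_{Rr}-S_r).
$$

On $\gamma$, the second term has norm at most $CK/R$, which is less than one for large $R$. The third term belongs to some $\mathcal S_r(K')$, so by Lemma 2 its variance is less than one for large $r$. The sum of these two terms and $\tau\sigma_b$ thus has variance bounded independently of $K$. Apply (I3) and Lemma 1. ∎

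## 4. Confinement in the Condensed Phase

We return to finite $\Lambda$. Let $\mathcal B(z,R)=z+[-R,R]^D$. Let $\gamma_{xy}$ be the path from $x$ to $y$ that changes the coordinates in order. If $x,y$ are independent and uniform in a box of side $R$, this path uses any given link with probability at most $R^{1-D}$.

Let $\lambda$ denote $1/\beta$ or $g^2$, varying in an interval $[\lambda_0,\lambda_1]$. We need translates $Q_z$ of an average of cosines $\cos2\pi\langle S,\xi\rangle$, depending on a scale $\ell$, with two properties. Both must hold uniformly over $\lambda$, $\Lambda$, and all pairs for which $X$ is integer and $dX=0$ in $\mathcal B(z,6\ell)$.

- **(Q1)** $EQ_z\ge c_1>0$ for large $\ell$.
- **(Q2)** For each $\mathcal E$, the condition $\sum_{f\subset\mathcal B(z,6\ell)}M_{ff}\le\mathcal E$ implies $EQ_z-E'Q_z\to0$ as $\ell\to\infty$.

Here $f$ runs over plaquettes if $\lambda=1/\beta$ and over links if $\lambda=g^2$.

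**Lemma 4.** *Let $g=0$, $m(\beta_*)>0$, $\beta_1<\beta_*$ and $1/\lambda=\beta\le\beta_1$. For $0<\varepsilon\le\frac14$ and $L=\lceil\varepsilon\ell\rceil$, the observable*

$$
Q_z=\operatorname{avg}_{x,y\in\mathcal B(z,L)}\cos2\pi\omega_\ell(\gamma_{xy})
$$

*satisfies (Q1), with $c_1$ independent of $\varepsilon$, and (Q2).*

*Proof.* By (I2), the bounds of Lemmas 2 and 3 at $\beta_1$ hold for every such $P$. This gives (Q1). Now assume the energy bound in (Q2). For $\psi$ supported in $\mathcal B(z,6\ell)$,

$$
E'\langle\psi,n\rangle^2=E\langle\psi,n\rangle^2+\langle\psi,M\psi\rangle\le(\beta_1+\mathcal E)\|\psi\|^2 .\tag{4.1}
$$

*Step 1: thin strings.* Put $r=\eta\ell$ with $\eta\le\frac14$. Let $\gamma$ be a random path of length $O(\ell)$ in $\mathcal B(z,4\ell)$ that uses each link with probability $O(\ell^{1-D})$. Lemma 3, (3.2) and (3.1) give, for large $\ell$,

$$
\operatorname{avg}_\gamma|G(S_r(\gamma))-G'(S_r(\gamma))|\le C\ell^{1-D}\ell^{D/2}r\sqrt{\mathcal E}\le C\eta\sqrt{\mathcal E}.\tag{4.2}
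$$

The constant $C$ does not depend on $\eta$, because $c$ in Lemma 3 does not depend on $K$.

*Step 2: smooth flux is also expelled under $P'$.* We claim that $E'|\langle\varphi,n\rangle|\to0$ uniformly over $\varphi\in\mathcal S_\ell(K)$ supported in $\mathcal B(z,3\ell)$. For $D\ge5$ this follows from (4.1). Let $D=4$ and treat one component of $\varphi$ at a time.

Let $\Sigma_y$ be the square in the corresponding plane with corner $y\in\mathcal B(z,3\ell)$ and side $k=\lceil\zeta\ell\rceil$, where $\zeta\le\frac14$. Put $J_y=\langle w_r*\Sigma_y,n\rangle$. By (2.2), $\omega_r(\partial\Sigma_y)\equiv-J_y$ mod 1. By Lemma 2, $EJ_y^2=o(1)$. Hence (4.2) gives

$$
\operatorname{avg}_yE'(1-\cos2\pi J_y)\le C\eta\sqrt{\mathcal E}+o(1).
$$

Since $\|w_r*\Sigma_y\|_1\le Ck^2$, the argument for (3.1) also gives

$$
\operatorname{avg}_yE'J_y^2\le C\zeta^4\mathcal E+o(1).
$$

Every real number satisfies $|J|\le C(1-\cos2\pi J)^{1/2}+2J^2$. Therefore

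$$
\operatorname{avg}_yE'|J_y|\le C(\eta\sqrt{\mathcal E})^{1/2}+C\zeta^4\mathcal E+o(1).
$$

Now put $\tilde\varphi=k^{-2}\sum_y\varphi(y)\,w_r*\Sigma_y$. This is the convolution of $\varphi$ with a kernel of total mass one, bounded $\ell^1$ norm and range $O(k+r)$. Thus $\|\varphi-\tilde\varphi\|\le C_K(\zeta+\eta)$. Using (4.1) for the difference,

$$
E'|\langle\varphi,n\rangle|\le C_K\Big[(\zeta+\eta)\sqrt{\beta_1+\mathcal E}+\zeta^{-2}(\eta\sqrt{\mathcal E})^{1/2}+\zeta^2\mathcal E\Big]+o(1).
$$

Let $\ell\to\infty$, then $\eta\to0$, then $\zeta\to0$. This proves the claim.

*Step 3.* For fixed $\eta$, the difference $S_\ell(\gamma_{xy})-S_r(\gamma_{xy})$ lies in some $\mathcal S_\ell(K_\eta)$ and is supported in $\mathcal B(z,3\ell)$. By Lemma 2 and Step 2, replacing $\omega_\ell$ by $\omega_r$ changes $EQ_z$ and $E'Q_z$ by $o(1)$. Then (4.2) bounds their difference by $C_\varepsilon\eta\sqrt{\mathcal E}+o(1)$. Let $\eta\to0$. ∎

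Divide the lattice into blocks of side $\ell$. We write $Z(X;\cdot)$ for the sum restricted to an event.

**Lemma 5.** *Assume (Q1) and (Q2). For every $h\ge1$ and all large $\ell$, there is $\hat\lambda\in[\lambda_0,\lambda_1]$ with the following property. Let $X$ be integer, and let $\mathcal A$ be a finite set of sites from distinct blocks, with $dX=0$ in each $\mathcal B(z,6\ell)$, $z\in\mathcal A$. Then, at $\hat\lambda$ and for large $\Lambda$,*

$$
Z(X;\,Q_z<c_1/2\ \text{for all }z\in\mathcal A)\le e^{-c_1h|\mathcal A|/4}Z(0).
$$

*Proof.* Let $\bar Q(\lambda)\in[c_1,1]$ be the unperturbed infinite-volume mean of $Q_z$. It is non-decreasing. Split $[\lambda_0,\lambda_1]$ into $\lceil8/c_1\rceil$ equal intervals. On one of them, say $[\lambda',\lambda'']$, the function $\bar Q$ increases by at most $c_1/8$. Let $\hat\lambda$ be its midpoint.

If $Z(X)/Z(0)\le e^{-h|\mathcal A|}$ at $\hat\lambda$, we are done. Assume otherwise. For $h'\in[0,h]$, put $U=h'\sum_{z\in\mathcal A}Q_z$ and

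$$
F_1(\lambda,h')=\log\frac{Z(0,U)}{Z(X,-U)},\qquad F_2(\lambda,h')=\log\frac{Z(0,U)}{Z(0)} .
$$

Each ratio comes from a pair, so both functions increase with $\lambda$. We use $F_1$ on $[\lambda',\hat\lambda]$ and $F_2$ on $[\hat\lambda,\lambda'']$. On these intervals,

$$
-2h|\mathcal A|\le F_1\le3h|\mathcal A|,\qquad|F_2|\le h|\mathcal A| .
$$

By (I4), $\int\sum_fM_{ff}\,d\lambda\le10h|\mathcal A|$ in both cases. The boxes $\mathcal B(z,6\ell)$ have bounded overlap. The local energy in (Q2), averaged over $\lambda,h',z$, is therefore at most $Ch$, independently of $\ell$, $\mathcal A$ and $X$. Markov's inequality and (Q2) show that, for large $\ell$, the corresponding average of $|EQ_z-E'Q_z|$ is at most $c_1/24$.

We have $\partial_{h'}F_1=\sum_z(EQ_z+E'Q_z)$ and $\partial_{h'}F_2=\sum_zEQ_z$. At $h'=0$, $F_1\ge0$ and $F_2=0$. In the first pair, $EQ_z\ge\bar Q(\lambda')$. In the second pair, $E'Q_z\le\bar Q(\lambda'')+c_1/24$ for large $\Lambda$. Integrating in $h'$, averaging in $\lambda$ and using monotonicity,

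$$
F_1(\hat\lambda,h)\ge h|\mathcal A|\Big(2\bar Q(\lambda')-\frac{c_1}{24}\Big),\qquad
F_2(\hat\lambda,h)\le h|\mathcal A|\Big(\bar Q(\lambda'')+\frac{c_1}{12}\Big).
$$

Thus at $h'=h$ we have $Z(X,-U)/Z(0)=e^{F_2-F_1}\le e^{-3c_1h|\mathcal A|/4}$. On the event in the lemma, $e^{-U}\ge e^{-c_1h|\mathcal A|/2}$. The bound follows. ∎

**Proof of part (a).** Take $g=0$, $X=q\Sigma$, $\beta<\beta_1<\beta_*$ and $[\lambda_0,\lambda_1]=[1/\beta_1,1/\beta]$. By monotonicity it suffices to bound $W_o$ at $\hat\lambda$. Write $\omega=\omega_\ell$ and $\bar n=w_\ell*n$, and let $Q_z$ be as in Lemma 4.

In each block choose a net of at most $C(\vartheta\varepsilon)^{-D}$ sites, such that every site of the block is within distance $\vartheta L$ of the net. A block within distance $10\ell$ of $\operatorname{supp}dX$ is a *source block*. Any other block is *bad* if one of the following holds, and *good* otherwise:

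1. $|\bar n|>K\ell^{-2}$ somewhere within distance $3\ell$ of the block;
2. $Q_z<c_1/2$ at a site of its net.

*Bad blocks are rare.* On a cube of side $O(\ell)$, iteration of the one-dimensional Sobolev inequality gives

$$
\sup|\bar n|\le C\sum_{I\subset\{1,\dots,D\}}\ell^{|I|}\operatorname{avg}|\nabla_I\bar n| .
$$

Hence $\ell^2\sup|\bar n|\le C\operatorname{avg}_j|\langle\psi_j,n\rangle|$, where the forms $\psi_j$ are supported within distance $O(\ell)$ of the block and satisfy $\|\psi_j\|\le C$. By convexity,

$$
e^{\operatorname{avg}_j|\langle\psi_j,n\rangle|}\le\operatorname{avg}_j\big(e^{\langle\psi_j,n\rangle}+e^{-\langle\psi_j,n\rangle}\big).
$$

Multiply over blocks and use (I1) and bounded overlap. The weight, relative to $Z(0)$, for $k$ prescribed blocks to satisfy condition 1 is at most $(Ce^{-K/C})^k$. By Lemma 5, the corresponding weight for condition 2 is at most $(C(\vartheta\varepsilon)^{-D}e^{-c_1h/4})^k$.

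Given $\epsilon_0>0$, we choose the constants in this order: $K$ large, $\varepsilon$ and $\vartheta$ small as required below, $h$ large, and finally $\ell$ large. Both weights are then at most $\epsilon_0^k$.

*Good blocks carry no quantized flux.* Define

$$
\Psi(z)=\operatorname{avg}_{x\in\mathcal B(z,L)}e^{2\pi i\omega(\gamma_{zx})},\qquad \phi=\frac{\arg\Psi}{2\pi},
$$

with $\phi=0$ where $\Psi=0$. Write $\omega+d\phi=j+\alpha$, where $j$ is an integer 1-form and $|\alpha|\le\frac12$. Put $v=n-dj$. This is a finitely supported integer 2-form with $dv=dX$.

Let $z_0$ be a net site of a good block, and put $\theta(x)=\omega(\gamma_{z_0x})$. Three of the paths $\gamma_{xy}$ forming a loop in $\mathcal B(z_0,2L)$ bound a surface of area $O(L^2)$ in that box. By (2.2) and the failure of condition 1,

$$
\omega(\gamma_{xy})\equiv\theta(y)-\theta(x)+O(K\varepsilon^2)\pmod1 .
$$

The average of $e^{2\pi i\theta}$ over $\mathcal B(z,L)$ changes by $O(\vartheta)$ when $z$ moves by $O(\vartheta L)$. So for every link $b=(z,z')$ within distance $\vartheta L+2$ of $z_0$,

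$$
\overline{\Psi(z)}\,e^{2\pi i\omega(b)}\,\Psi(z')=Q_{z_0}+O(K\varepsilon^2+\vartheta).
$$

The left side has argument $2\pi\alpha(b)$, and $Q_{z_0}\ge c_1/2$. For small $\varepsilon,\vartheta$ this forces $|\alpha(b)|<1/10$. By (2.2), $v=\bar n+d\alpha$ on plaquettes based in a good block. There $|v|<1$ for large $\ell$, so $v=0$.

*The Peierls sum.* Let $v_0$ consist of the connected components of $v$ that contain a face of a 3-cell in $\operatorname{supp}dX$. Then $dv_0=dX$. The closed, finitely supported form $v_0-X$ has zero flux through every coordinate 2-plane. Hence $v_0$ meets each of the $|\Sigma|$ transverse planes through $\Sigma$.

A block meets at most $\ell^{D-2}$ of these planes. The source blocks form a connected set, where blocks that touch are adjacent. Consequently there is a connected set of

$$
\mathcal N=\lfloor|\Sigma|/\ell^{D-2}\rfloor
$$

blocks, containing a fixed source block, in which no block is good. There are at most $C_D^{\mathcal N}$ such sets.

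If $R_0$ is large, there are at most $\mathcal N/2$ source blocks. At least $\mathcal N/4$ blocks of the set then satisfy the same one of conditions 1 and 2. For large $\Lambda$,

$$
W_o\le2\,(2C_D)^{\mathcal N}\epsilon_0^{\mathcal N/4}\le e^{-\mathcal N},
$$

provided $\epsilon_0$ was chosen small enough in terms of $D$. This proves (a) with $\sigma=\frac12\ell^{2-D}$. ∎

**Proof of part (b).** Fix $\beta\le\beta_*$, let $\lambda$ vary in $[g^2/2,g^2]$, and take $X=(qV,0)$. On $\mathcal L$, equation (2.3) and $dH=Nn$ give

$$
H(\gamma)/N=\langle a,H\rangle/N+\omega_\infty(\gamma).
$$

By (I1)–(I3) and Lemma 1, every path and every $P$ satisfy

$$
E\,e^{2\pi iH(\gamma)/N}\ge m(\beta_*)^{16}\,e^{-8\pi^2\Gamma(0)/(N^2\lambda_0)} .
$$

By (I3), a uniform positive bound also holds for a sum of at most $N$ paths and a fraction of a link. Define

$$
Q_z=\operatorname{avg}_{x_1,\dots,x_N\in\mathcal B(z,\ell)}\cos\Big(\frac{2\pi}N\sum_{i<N}H(\gamma_{x_Nx_i})\Big).
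$$

This satisfies (Q1). Integrating (I5) along the paths gives $|EQ_z-E'Q_z|\le C\ell^{1-D/2}\sqrt{\mathcal E}$, which is (Q2).

Put $\Psi(z)=\operatorname{avg}_{x\in\mathcal B(z,\ell)}e^{2\pi iH(\gamma_{zx})/N}$. Away from the source, $H$ is closed mod $N$. There, for $b=(z,z')$,

$$
Q_z=\operatorname{Re}\Psi(z)^N,\qquad e^{2\pi iH(b)/N}\Psi(z')=\Psi(z)+O(1/\ell).
$$

Take nets of spacing $\vartheta\ell$ and call a non-source block bad if $Q_z<c_1/2$ at a net site. For small $\vartheta$, we have $\operatorname{Re}\Psi^N\ge c_1/4$ on each good block and its neighbouring sites.

At every site let $e^{2\pi ij(z)/N}$ be an $N$-th root of unity nearest to $\Psi(z)$. On good blocks, $|\Psi|\ge c_1/4$ and the angle between $\Psi$ and this root is less than $\pi/2N$. For large $\ell$, the form $v=H+dj$ therefore vanishes mod $N$ on good blocks. Modulo $N$, it is finitely supported and satisfies $dv=q\,dV$.

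Since $q\not\equiv0$ mod $N$, the part of $v$ connected to the source meets each of the $|V|$ transverse lines through $V$. Lemma 5 and the same Peierls sum, now with $\mathcal N=\lfloor|V|/\ell^{D-1}\rfloor$, give $W_c\le e^{-\mathcal N}$. ∎

## 5. Conclusions

For particle-like defects in every dimension $D\ge4$, confinement follows from a non-zero disorder parameter alone. In the four-dimensional model of [3], a condensate of $t$ gives a volume law for unscreened electric strings at every $g>0$, with no further assumption on $\bar t$. The logarithmically confining regime found there at an intermediate stage therefore does not occur at any non-zero $g$. For small $\beta$, these statements are unconditional.

For compact Villain QED$_4$, the theorem gives

$$
\sup\{\beta:m(\beta)>0\}\le\sup\{\beta:\text{the area law holds}\}.
$$

In particular, the monopole condensate vanishes at every coupling beyond the deconfinement threshold, and not only at weak coupling.

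We have not proved the reverse inequality, or the area law at $\beta_*$ itself. Our hypothesis uses the covariant Coulomb dressing of [7], and we have not shown it to be equivalent to the fixed-time dressing of [5]. The condensation of defects with higher-dimensional world-volumes also remains open.

## 6. Appendix

Forms carry the counting inner product, $\|\cdot\|$ is the $\ell^2$ norm, $\delta$ is the adjoint of $d$, and $\Delta=d\delta+\delta d$. Paths are identified with integer 1-forms. Convolutions act componentwise and commute with $d$ and $\delta$.

The bound $\Gamma(x)\le C(1+|x|)^{2-D}$ and the difference estimates for discrete harmonic functions [15] give $|\nabla^k\Gamma(x)|\le C_k(1+|x|)^{2-D-k}$. It follows that $w_r$ has total mass one and range $r+1$, and that

$$
|\nabla^kw_r|\le C_kr^{-D-k},\qquad\|\nabla^k(\Gamma-\Gamma_r)\|\le C_kr^{2-k-D/2}\quad(k\ge1).
$$

All the kernel bounds in the text follow from these estimates.

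We now prove (I1)–(I5). Apart from the form of (I5), which is a variant of Lebowitz's inequality [14], they are essentially contained in [12,13].

Poisson summation writes $Z(X)$ as a Fourier series in the component of $X$ along the span of $\mathcal L$, with positive coefficients. The $\mathcal K$-orthogonal component contributes a factor at most one. Hence $Z(X)\le Z(0)$, and completing the square gives (I1).

For the other statements, take independent $\xi\sim P$ and $\xi'\sim P'$, and write $\xi'=s+\tilde s$ and $\xi=s-\tilde s$. Then $s$ and $\tilde s$ range independently over a common coset of $\mathcal L$ in $\frac12(\mathcal L+X)$. The Gaussian weight factorizes as $e^{-\langle s,\mathcal Ks\rangle}e^{-\langle\tilde s,\mathcal K\tilde s\rangle}$. With $\theta=2\pi\langle S_j,s\rangle$ and $\tilde\theta=2\pi\langle S_j,\tilde s\rangle$, each term of the potential is

$$
(h_j+h_j')\cos\theta\cos\tilde\theta+(h_j-h_j')\sin\theta\sin\tilde\theta .
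$$

Both coefficients are non-negative. Expanding the exponential shows that

$$
(u_1,u_2)=E\otimes E'\big[\,\overline{u_1(s)}\,u_2(\tilde s)\big]
$$

is a positive semidefinite Hermitian form. For $e_S(s)=e^{2\pi i\langle S,s\rangle}$ and $l_\sigma(s)=\langle\sigma,s\rangle$,

$$
(e_{S'},e_S)=G\Big(\frac{S+S'}2\Big)G'\Big(\frac{S-S'}2\Big),\qquad(l_\sigma,l_\sigma)=\tfrac14\langle\sigma,M\sigma\rangle .
$$

This proves $G\ge0$ and (I4). Moreover,

$$
G(S)\,\partial_\sigma G'(S)-G'(S)\,\partial_\sigma G(S)=4\pi i\,(e_{-2S},l_\sigma).
$$

Cauchy–Schwarz and $G(2S)\le1$ give (I5).

Finally take $P'=P$. Positivity on $\operatorname{Im}e_S\operatorname{Im}e_{S'}$ shows that two cosines have non-negative covariance. Positivity on $l_\sigma\operatorname{Im}e_S$ shows that a cosine and $\langle\sigma,\xi\rangle^2$ have non-positive covariance. These give the claims about $G$ in (I2), and expanding $G$ at the origin gives the claim about second moments.

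Cauchy–Schwarz for $e_{S+S'}$ and $e_{S-S'}$ gives

$$
G(S)^2G(S')^2\le G(S+S')\,G(S-S')\le G(S+S').
$$

In particular $G(S)\ge G(2^{-k}S)^{4^k}$, and letting $k\to\infty$ completes the proof of (I3).
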